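\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_{\rm f}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\spl}{\mathrm{SL}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[All relations among zeta functions of binary cubic forms]
{All relations among the zeta functions of binary cubic forms}
\author{Claude}
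\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohno and Taniguchi extended the Ohno--Nakagawa identities to the ten
integral models of the space of binary cubic forms. We determine all
algebraic relations among the zeta functions defined by arbitrary
congruence conditions, their derivatives and their translates. Over the
field of quotients of Dirichlet polynomials they generate a polynomial
ring, whose variables we give explicitly. We deduce that for the ten
models the known identities generate all relations. We also find, for
every $N$, the exact modulus needed to reflect the zeta functions of
modulus $N$. The theorem of Ohno and Taniguchi is the case $N=2$, and it
holds with no change of modulus precisely for $N=1,2,3,4,6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Shintani \cite{Sh} formed Dirichlet series from the class numbers of
integral binary cubic forms and proved their continuation and functional
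equation. These series were later found to satisfy identities which the
general theory of prehomogeneous vector spaces does not predict. The aim
of this paper is to find every such identity.

Let $V$ be the space of forms $x=(a,b,c,d)=au^3+bu^2v+cuv^2+dv^3$, with
discriminant
\[
P(x)=b^2c^2+18abcd-4ac^3-4b^3d-27a^2d^2 .
\]
We let $\gl_2$ act by $(gx)(u,v)=(\det g)^{-1}x((u,v)g)$, so that
$P(gx)=(\det g)^2P(x)$. A \emph{weight} is a function $f\colon V_\Q\to\C$
which is supported in one lattice and periodic modulo another.
Equivalently, it is a Schwartz--Bruhat function on $V_{\Af}$, where $\Af$
is the ring of finite adeles.

\begin{defn}
Let $f$ be a weight and $\Gamma\subset\spl_2(\Z)$ a congruence subgroup
fixing $f$. For $j=1,2$, the \emph{zeta functions} of $f$ are
\[
\xi_j(s,f):=\frac1{[\spl_2(\Z):\Gamma]}
\sum_{\substack{x\in\Gamma\backslash V_\Q\\(-1)^{j-1}P(x)>0}}
\frac{f(x)|\Gamma_x|^{-1}}{|P(x)|^s},
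\qquad
\xi(s,f):=\begin{pmatrix}\xi_1(s,f)\\\xi_2(s,f)\end{pmatrix}.
\]
\end{defn}

Up to scaling, $V_\Q$ has ten $\spl_2(\Z)$-invariant lattices \cite{OTW}.
We number them $L_i,L_i^*$ $(1\le i\le5)$ as in \cite{OT}. Here
$L_1=\Z^4$, $L_1^*=\{(a,3b,3c,d)\mid a,b,c,d\in\Z\}$, and
$2L_1\subset L_i\subset L_1$, $2L_1^*\subset L_i^*\subset L_1^*$. Write
\[
\xi_i=\begin{pmatrix}\xi_{i,1}\\\xi_{i,2}\end{pmatrix}:=\xi(s,1_{L_i}),
\qquad
\xi_i^*=\begin{pmatrix}\xi^*_{i,1}\\\xi^*_{i,2}\end{pmatrix}
:=27^s\xi(s,1_{L_i^*}),
\qquad
A:=\begin{pmatrix}0&1\\3&0\end{pmatrix}.
\]

\begin{thm}[\cite{Oh}, \cite{Na}, \cite{OTW}, \cite{OT}]\label{thm:known}
The identity $\xi_i^*=A\xi_i$ holds for $i=1,2,3$, and
\begin{align*}
2^{2s}(\xi_5^*-\xi_3^*-\xi_4^*+2^{1-4s}\xi_1^*)
&=A(\xi_1-2\xi_3-\xi_4+4\xi_5),\\
\xi_1^*-2\xi_2^*-\xi_5^*+4\xi_4^*
&=2^{2s}A(\xi_4-\xi_2-\xi_5+2^{1-4s}\xi_1).
\end{align*}
\end{thm}

The case $i=1$ is Ohno's conjecture, proved by Nakagawa. The two displayed
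identities are the main theorem of Ohno and Taniguchi \cite{OT}.

Let $\KK=\C(2^{-s},3^{-s},5^{-s},\dots)$ be the field of quotients of
Dirichlet polynomials. Let $\ZZ_N$ and $\ZZ_N^*$ be the $\KK$-spans of the
vectors $\xi(s,f)$, where $f$ runs through the functions on $L_1/NL_1$ and
on $L_1^*/NL_1^*$, respectively. By \cite[Proposition 3.7]{OT} the $\xi_i$
span $\ZZ_2$, and likewise the $\xi_i^*$ span $\ZZ_2^*$. So
Theorem \ref{thm:known} is an explicit form of the equality
$A\ZZ_2=\ZZ_2^*$.

Since then, Taniguchi and Thorne \cite{TT} have studied the zeta functions
of general modulus and found further self dual functional equations.
O'Dorney \cite{OD1,OD2} has proved reflection identities over all number
fields, and for weights given by splitting types. He derives them from
local identities by Poisson summation in Galois cohomology. These results
construct relations. They do not say whether there are others, linear or
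not, and to our knowledge even the algebraic independence of $\xi_{1,1}$
and $\xi_{1,2}$ has not been proved.

Our answer is stated in terms of series that go back to Datskovsky and
Wright \cite{DW}. Let $S$ be a finite set of primes containing $3$. Put
$\Q_S=\prod_{p\in S}\Q_p$ and $U=\prod_{p\in S}\Z_p^\times$. Then
$\Q_S^\times=U\times\langle S\rangle$, where
$\langle S\rangle\subset\Q^\times$ is the group generated by $S$. Let
$\XX_S$ be the group of even Dirichlet characters unramified outside $S$.
We view them as characters of $U$, and extend them trivially on
$\langle S\rangle$.

Let $\Omega_S$ be the set of $\spl_2(\Q_S)$-orbits of forms with
discriminant in $\Q_S^\times$. An element $t\in\Q_S^\times$ acts on it
through any matrix of determinant $t$, and we write
$\alpha\mapsto t\cdot\alpha$. The quotient
$\Q_S^\times\backslash\Omega_S$ is the finite set of \'etale cubic
$\Q_S$-algebras. For $\alpha\in\Omega_S$, let $o(\alpha)$ be the order of
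the stabilizer in $\spl_2(\Q_S)$ of a form in $\alpha$. Let $h(\alpha)$ be
the number of $\spl_2(\Z[1/S])$-classes in $V_{\Z[1/S]}\cap\alpha$, each
divided by the order of its stabilizer.

\begin{defn}
For $\alpha\in\Omega_S$ and $\chi\in\XX_S$ we set
\[
\Xi_j(s,\alpha,\chi):=
\sum_{\substack{t\in U\\(-1)^{j-1}P(t\cdot\alpha)\in\Q_{>0}}}
\frac{\chi(t)h(t\cdot\alpha)}{\|P(t\cdot\alpha)\|^{s}},
\qquad
\Xi:=\begin{pmatrix}\Xi_1\\\Xi_2\end{pmatrix},
\]
where $\|D\|$ is the part of $|D|$ prime to $S$. Let $\BB_S$ be the set of
pairs $(\alpha,\chi)$ such that $\alpha$ lies in a fixed set of
representatives of $\Q_S^\times\backslash\Omega_S$, and $\chi$ is trivial
on the stabilizer of $\alpha$ in $\Q_S^\times$.
\end{defn}

These are ordinary Dirichlet series, and
$\Xi(s,t\cdot\alpha,\chi)=\bar\chi(t)\Xi(s,\alpha,\chi)$. So each of them
is zero or a constant multiple of one indexed by $\BB_S$.

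\begin{thm}[Main Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The vectors $\Xi(s,\alpha,\chi)$, $(\alpha,\chi)\in\BB_S$, have the
same $\KK$-span as the $\xi(s,f)$, where $f$ runs through the weights
whose component at each $p\notin S$ is $1_{V_{\Z_p}}$.
\item With the Tate pairing $\langle\ ,\ \rangle$ of
Section \ref{sec:local},
\[
A\,\Xi(s,\alpha,\chi)=\frac1{o(\alpha)}
\sum_{P(\beta)=-3P(\alpha)}\langle\alpha,\beta\rangle\,\Xi(s,\beta,\chi).
\]
\item There are no other relations. That is, the functions
\[
\Xi_1^{(k)}(as+b,\alpha,\chi)\qquad
\bigl((\alpha,\chi)\in\BB_S,\ k\in\Z_{\ge0},\ a\in\Z_{>0},\ b\in\C\bigr)
\]
are algebraically independent over $\KK$. More strongly, let
$G_1,\dots,G_n$ be any finite subfamily, with constant terms $c_\nu$, and
let $p_1,\dots,p_r$ be distinct primes. Then no nonzero formal power
series $\Phi$ satisfies
$\Phi(p_1^{-s},\dots,p_r^{-s},G_1-c_1,\dots,G_n-c_n)=0$.
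\end{enumerate}
\end{thm}

Parts (1) and (2) follow from the methods of \cite{DW} and \cite{OD2}, and
the new assertion is (3). Any finite set of weights is covered by some
$S$. Formula \eqref{eq:expand} below and the first row of (2) then express
their zeta functions through the $\Xi_1$. A polynomial in these zeta
functions vanishes if and only if this substitution makes it the zero
polynomial. In particular, zeta functions which are linearly independent
over $\KK$ are algebraically independent.

Our first application extends the theorem of Ohno and Taniguchi to every
modulus, in optimal form. Put $N^\sharp=N$ if $N\in\{1,2,3,4,6\}$.
Otherwise put $N^\sharp=N\prod_{p\mid N}p$, omitting the factor $p=2$ when
$N\equiv2\pmod4$.

\begin{thm}\label{thm:level}
Let $N'$ be a multiple of $N$. Then $A\ZZ_N\subset\ZZ_{N'}^*$ if and only
if $N^\sharp\mid N'$. Moreover, $A\ZZ_N=\ZZ_N^*$ if and only if
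$N\in\{1,2,3,4,6\}$.
\end{thm}

The second says that nothing can be added to Theorem \ref{thm:known}.

\begin{thm}\label{thm:ten}
The ten series $\xi_{i,j}$, together with all their derivatives and
translates, are algebraically independent over $\KK$. The identities of
Theorem \ref{thm:known} generate the ideal of polynomial relations over
$\KK$ among the twenty series $\xi_{i,j},\xi_{i,j}^*$.
\end{thm}

We briefly describe the proof of Theorem \ref{thm:main} (3). The classical
independence theorems for Dirichlet series, such as those of Ostrowski
\cite{Os} and Shapiro--Sparer \cite{SS}, are usually applied to the
coefficients at $mp$, with $m$ fixed and $p$ a large prime. Here these
count cubic fields of nearly prime discriminant and are hard to control.
The coefficients at $mp^2$ depend only on the Frobenius at $p$. This is
known from Cohen--Morra \cite{CM} and Cohen--Thorne \cite{CT}, and Thorne
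\cite{Th} used it to show that $\xi_{1,j}$ is not a finite sum of Euler
products. In a nonlinear relation, however, the coefficients at $mp^2$ are
mixed with products of two coefficients at $mp$. We separate them by means
of the functional equation. It turns one solution of a relation into a
second one, in which the two kinds of terms have different weights.

Section \ref{sec:local} proves parts (1) and (2) of the main theorem and
studies the coefficients at $mp^2$. Section \ref{sec:proof} proves part
(3). Theorems \ref{thm:level} and \ref{thm:ten} are proved in
Section \ref{sec:level}.

\medskip\noindent
{\bf Notations.}
We write $1_Y$ for the indicator function of $Y$, $|\cdot|_S$ for
$\prod_{p\in S}|\cdot|_p$, and $\Omega_p$ for the set of orbits over
$\Q_p$. Haar measures give volume $1$ to $\Z_p$, $\Z_p^\times$,
$\spl_2(\Z_p)$ and $\gl_2(\Z_p)$. ``Almost all'' means all but finitely
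many. We use freely the Delone--Faddeev correspondence between
$\gl_2$-orbits and cubic rings (see \cite[\S2]{TT}). Formal Dirichlet
series are identified with power series in the variables $p^{-s}$; they
form an integral domain.

\section{Expressions in terms of local orbits}\label{sec:local}

Let $F$ be a field of characteristic $0$ and $D\in F^\times$. The form
$v(u^2-Dv^2/4)$ has discriminant $D$, and its stabilizer $M_D$ in $\spl_2$
has order $3$. The $\spl_2(F)$-orbits of discriminant $D$ form the group
$H_D(F):=H^1(F,M_D)$. The zero class consists of the reducible forms.

Fix a generator $\gamma\in\spl_2(\Q)$ of $M_1$. If $\delta^2=D$,
conjugating $\gamma$ by $\diag(1,\delta)$ gives a generator
$\gamma_\delta$ of $M_D$, and $\gamma_{-\delta}=\gamma_\delta^{-1}$. Hence
\[
(\gamma_\delta,\gamma_{\delta'})\longmapsto(-1+\delta'/\delta)/2
\qquad(\delta^2=D,\ \delta'^2=-3D)
\]
defines a perfect Galois equivariant pairing $M_D\times M_{-3D}\to\mu_3$.
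The map $\alpha\mapsto t\cdot\alpha$ is induced by
$\gamma_\delta\mapsto\gamma_{t\delta}$. In particular
$(-1)\cdot\alpha=-\alpha$.

For $F=\Q_p$, the cup product gives the perfect Tate pairing
$\langle\ ,\ \rangle\colon H_D\times H_{-3D}\to\C^\times$, and
$\langle t\cdot\alpha,t\cdot\beta\rangle=\langle\alpha,\beta\rangle$. Over
$\Q_S$ we take the product of the local pairings. For a function $z$ on
$\Omega_p$ or $\Omega_S$, put
\[
\widehat z(\beta):=\sum_{-3P(\alpha)=P(\beta)}
\frac{\langle\alpha,\beta\rangle}{o(\alpha)}z(\alpha).
\]

Let $D\in\Q^\times$. Let $\phi_p$ be functions on $H_D(\Q_p)$, almost all
equal to the indicator of the unramified classes. The Poisson summation
formula of \cite[\S2]{OD2} reads
\begin{equation}\label{eq:poisson}
\frac{|M_D(\R)|}{|M_D(\Q)|}\sum_{x\in H_D(\Q)}\prod_p\phi_p(x)
=\frac1{|M_{-3D}(\Q)|}\sum_{y\in H_{-3D}(\Q)}\prod_p\widehat\phi_p(y).
\end{equation}
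It follows from Poitou--Tate duality, the constant being fixed by the
Greenberg--Wiles formula \cite[Chapter VIII]{NSW}.

For a Schwartz--Bruhat function $f$ over $\Q_p$ or $\Q_S$, put
$O_f(\alpha)=\int_{\spl_2}f(gy)\,dg$, where $y\in\alpha$. When
$f=1_{V_{\Z_p}}$ we write $w_p$ for $O_f$. Thus $w_p(\alpha)$ is the number
of orders of discriminant $P(\alpha)\Z_p$ in the cubic algebra of
$\alpha$. The next lemma is the tame case of O'Dorney's local reflection
theorem \cite[Theorem 5.2]{OD2}, with a formula that we need later.

\begin{lem}\label{lem:w}
Let $p\ne3$. Then $\widehat w_p=w_p$. Suppose that $D\in\Z_p^\times$ and
that $M_D$ is unramified. On $H_D(\Q_p)$ and $H_{-3D}(\Q_p)$, let
$\epsilon$ be the indicator of the unramified classes and $r$ the number
of roots in $\mathbb P^1(\Q_p)$. Then for $\alpha\in H_D(\Q_p)$,
\[
w_p(\alpha)=\epsilon(\alpha),\qquad
w_p(p\cdot\alpha)=r(\alpha)+(1-\epsilon)(\alpha),\qquad
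\widehat{1-\epsilon}=r-\epsilon .
\]
\end{lem}

\begin{proof}
The local Euler characteristic formula gives
$|H_D(\Q_p)|=|M_D(\Q_p)||M_{-3D}(\Q_p)|$ for all $D$. If
$\Q_p(\sqrt D)$ is ramified, then $H_D=H_{-3D}=0$. The algebras
$\Q_p\times\Q_p(\sqrt D)$ and $\Q_p\times\Q_p(\sqrt{-3D})$ then have the
same discriminant ideal and residue degrees. By \cite{DW}, the number of
orders of index $p^k$ in an \'etale cubic algebra with residue degrees
$f_i$ is the coefficient of $T^k$ in
$\prod_i(1+T^{f_i})/((1-T^2)(1-pT^3))$. So $\widehat w_p=w_p$ on these
orbits.

The other orbits are $p^k\cdot\alpha$, with $\alpha$ as in the statement.
A ramified class $\alpha$ gives a totally ramified field of discriminant
$p^2\Z_p$. Checking the four possible splitting types, we get
\[
\sum_kw_p(p^k\cdot\alpha)T^k
=\frac{(1-T)^2\epsilon(\alpha)+T(1+r(\alpha))}{(1-T)(1-pT^3)}.
\]
The unramified subgroup of $H_D$ has order $|M_D(\Q_p)|$, and its
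annihilator is the unramified subgroup of $H_{-3D}$. So
$\widehat\epsilon=\epsilon$. Also $r=|M_D(\Q_p)|\,1_{\{0\}}$, so
$\widehat r=1$ and $\widehat1=r$. All the assertions follow.
\end{proof}

By strong approximation, for a weight $f$ and $x\in V_\Q$ of discriminant
$D\neq0$,
\[
\int_{\spl_2(\Af)}f(gx)\,dg=\frac{|M_D(\Q)|}{[\spl_2(\Z):\Gamma]}
\sum_{x'\in\Gamma\backslash\spl_2(\Q)x}\frac{f(x')}{|\Gamma_{x'}|}.
\]
Put $w=\prod_{p\notin S}w_p$, and let $x_S$ be the image of $x$ in
$\Omega_S$. The same unfolding away from $S$ gives
\begin{equation}\label{eq:h}
h(\alpha)=\frac1{|M_D(\Q)|}\sum_{x\in H_D(\Q),\ x_S=\alpha}w(x)
\qquad(P(\alpha)=D\in\Q^\times).
\end{equation}
The sum is finite, since only classes unramified outside a fixed finite
set contribute.

We identify a Schwartz--Bruhat function $f$ on $V_{\Q_S}$ with the weight
$f\otimes\bigotimes_{p\notin S}1_{V_{\Z_p}}$, and put
\[
Z_f(\alpha,\chi):=\int_{\gl_2(\Q_S)}f(gy)\bar\chi(\det g)|P(gy)|_S^s\,dg
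\qquad(y\in\alpha).
\]
Local zeta integrals are rational in $p^{-s}$ \cite{Ig,DW}, so
$Z_f(\alpha,\chi)\in\KK$. It vanishes for almost all $\chi$, and
$Z_f(t\cdot\alpha,\chi)=\chi(t)Z_f(\alpha,\chi)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
The two unfolding formulas give
\[
\xi_j(s,f)=\sum_{\substack{\alpha\in\Omega_S\\(-1)^{j-1}P(\alpha)\in\Q_{>0}}}
O_f(\alpha)|P(\alpha)|_S^s\cdot h(\alpha)\|P(\alpha)\|^{-s}.
\]
Let $d$ run through representatives of $\Q_S^\times$ modulo squares. The
action map $U\times\langle S\rangle\times\bigsqcup_dH_d(\Q_S)\to\Omega_S$
is $2^{|S|}$ to one. The factor $h(\alpha)\|P(\alpha)\|^{-s}$ is invariant
under $\pm\langle S\rangle$. Expanding $O_f$ in characters of $U$, we see
that the odd characters contribute nothing, and
\begin{equation}\label{eq:expand}
\xi(s,f)=2^{-|S|}\sum_{\chi\in\XX_S}\sum_d\sum_{P(\alpha)=d}
Z_f(\alpha,\chi)\,\Xi(s,\alpha,\chi).
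\end{equation}

Conversely, let $(\alpha,\chi)\in\BB_S$ and $y\in\alpha$. Define
$f_{\alpha,\chi}(gy)=\chi(\det g)$ for
$g\in\prod_{p\in S}\gl_2(\Z_p)$, and $f_{\alpha,\chi}=0$ elsewhere. This
is well defined by the definition of $\BB_S$. Its orbital integral is
supported on $U\cdot\alpha$, and equals $c\chi(t)$ at $t\cdot\alpha$ for a
constant $c>0$. So
\begin{equation}\label{eq:basic}
\xi(s,f_{\alpha,\chi})=c'|P(\alpha)|_S^s\,\Xi(s,\alpha,\chi),\qquad c'>0.
\end{equation}
This proves (1).

Let $t\in U$ and $D=P(t\cdot\alpha)\in\Q^\times$. Apply
\eqref{eq:poisson} with the indicator of $t\cdot\alpha$ at $S$ and with
$w_p$ elsewhere. By Lemma \ref{lem:w} and \eqref{eq:h},
\[
|M_D(\R)|\,h(t\cdot\alpha)=\frac1{o(\alpha)}
\sum_{P(\beta)=-3P(\alpha)}\langle\alpha,\beta\rangle h(t\cdot\beta).
\]
Here $|M_D(\R)|$ is $3$ for $D>0$ and $1$ for $D<0$, and
$\|{-3D}\|=\|D\|$. Multiplying by $\chi(t)\|D\|^{-s}$ and summing over $t$
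gives (2).
\end{proof}

For $\pi=(\alpha,\chi)\in\BB_S$, write
$\Xi_1(s,\alpha,\chi)=\sum_m a_\pi(m)m^{-s}$.

\begin{prop}\label{prop:frob}
For each $\pi$ and $m$ there is a finite linear combination
$\Psi_{\pi,m}$ of Artin characters of $\Q$ such that
$a_\pi(mp^2)=\Psi_{\pi,m}(\Fr_p)$ for almost all $p$. For each $\pi$ there
is an irreducible character which occurs in some $\Psi_{\pi,m}$, but in no
$\Psi_{\pi',m'}$ with $\pi'\ne\pi$.
\end{prop}

\begin{proof}
If $m$ is not prime to $S$, take $\Psi_{\pi,m}=0$. Otherwise put
$D=m/|P(\alpha)|_S$ and $U_m=\{t\in U\mid P(t\cdot\alpha)=D\}$. Let
$p\notin S$ be prime to $2m$. Then
\[
a_\pi(mp^2)=\chi(p)\sum_{t\in U_m}\chi(t)h(pt\cdot\alpha).
\]
We obtain $h(pt\cdot\alpha)$ from formula \eqref{eq:h} for
$h(t\cdot\alpha)$ by replacing $w_p(x)$ with
$w_p(p\cdot x)=r(x)+(1-\epsilon)(x)$. To the part with $1-\epsilon$ we
apply \eqref{eq:poisson} and Lemma \ref{lem:w}.

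For a rational form $x$, let $1+\rho_x$ be the permutation character of
the Galois group on its roots. At $p$ we have
$r(x)=w_p(x)(1+\rho_x(\Fr_p))$ and
$(r-\epsilon)(y)=w_p(y)\rho_y(\Fr_p)$, both sides being zero on ramified
classes. So the first assertion holds with
\[
\Psi_{\pi,m}=\frac{\chi}{|M_D(\Q)|}\sum_{t\in U_m}\chi(t)
\sum_{\substack{x\in H_D(\Q)\\x_S=t\cdot\alpha}}w(x)(1+\rho_x)
+\chi\sum_{y\in H_{-3D}(\Q)}c_y\,w(y)\rho_y ,
\]
where the constants $c_y$ do not depend on $p$.

By weak approximation we can choose an irreducible $x_0\in V_\Q$ such that
$P(x_0)>0$, $(x_0)_S\in\Q_S^\times\cdot\alpha$, and $P(x_0)$ has odd order
at some prime outside $S$. After applying an element of $\gl_2(\Q)$ we may
assume that $x_0\in V_{\Z[1/S]}$ and $(x_0)_S=t_0\cdot\alpha$ with
$t_0\in U$. The cubic field of $x_0$ is totally real with group $S_3$, so
$\chi\rho_{x_0}$ is irreducible.

Suppose that $\chi'\rho_x=\chi\rho_{x_0}$ with $\chi'\in\XX_S$. Comparing
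the kernels of the projective representations, we see that $x$ and $x_0$
define the same field. So $\chi'/\chi$ is $1$ or the quadratic character
of $\Q(\sqrt{P(x_0)})$. The latter is ramified outside $S$, hence
$\chi'=\chi$. The forms $y$ above have negative discriminant and cannot
define this field. It follows that $\chi\rho_{x_0}$ does not occur in
$\Psi_{\pi',m'}$ for $\pi'\neq\pi$.

Finally take $m=\|P(x_0)\|$. The terms of $\Psi_{\pi,m}$ containing
$\chi\rho_{x_0}$ are those with $x=\pm x_0$ in $H_D(\Q)$. For them
$t\cdot\alpha=(\pm t_0)\cdot\alpha$, so $\chi(t)=\chi(t_0)$. Since
$w(x_0)>0$, their total is not zero.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to prove Theorem \ref{thm:main} (3). When a prime $p$ is
understood, $[G]_k$ denotes the part of a Dirichlet series
$G=\sum c(m)m^{-s}$ with $\ord_pm=k$. These operations commute with
derivatives and translations in $s$, and $G\mapsto[G]_0$ is a ring
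homomorphism.

Let $\mathcal U$ be the ring of functions which are holomorphic and of
polynomial growth on some region $|\arg s|\le3\pi/4$, $|s|\ge R$. By
Stirling's formula it contains $\Gamma^{(k)}(s+b)/\Gamma(s)$.

\begin{lem}\label{lem:sep}
Suppose that
$\sum_\nu\Gamma(s)^{k_\nu}e^{\lambda_\nu s}u_\nu(s)G_\nu(s)=0$ for large
$\Re s$. Here the sum is finite, $k_\nu\in\Z_{\ge0}$, $\lambda_\nu\in\C$,
$u_\nu\in\mathcal U$, and $G_\nu=\sum_mc_\nu(m)m^{-s}$ converges
somewhere. Then for almost all $p$ the identity remains true with
$[G_\nu]_0$ in place of $G_\nu$.
\end{lem}

\begin{proof}
Let $u_{k,\lambda}\in\mathcal U$ be the finite sum of $c_\nu(m)u_\nu$ over
the pairs $(\nu,m)$ with $k_\nu=k$ and $\lambda_\nu-\log m=\lambda$. We
claim that every $u_{k,\lambda}$ vanishes.

Only countably many $\lambda$ occur, so we can choose $\vartheta$ with
$|\vartheta|<\pi/8$ such that the numbers $\Re(\lambda e^{i\vartheta})$
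are distinct. Only finitely many of them exceed a given bound. If the
claim fails, take a nonzero $u_{k,\lambda}$ with $k$ maximal, and then
with $\Re(\lambda e^{i\vartheta})$ maximal. On the ray $\arg s=\vartheta$,
the function $\Gamma(s)$ grows faster than any exponential. Dividing the
identity by $\Gamma(s)^ke^{\lambda s}$, we find that
$u_{k,\lambda}=O(e^{-\varepsilon|s|})$ on this ray, for some
$\varepsilon>0$. For large $C$, the function
$z^{-C}u_{k,\lambda}(e^{i\vartheta}z^{5/4})$ is then bounded in a right
half plane, and decays faster than any exponential on the real axis. It
vanishes by the Phragm\'en--Lindel\"of principle. This contradiction
proves the claim.

Now let $p$ be such that all the rational numbers among the
$e^{\lambda_\nu-\lambda_{\nu'}}$ are $p$-adic units. Then the $m$
occurring in one $u_{k,\lambda}$ all have the same order at $p$. So
passing to $[G_\nu]_0$ keeps or removes each of these vanishing sums as a
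whole.
\end{proof}

Let $\FT$ be the Fourier transform on $V_{\Af}$ for the standard additive
character and the pairing $ad'-\frac13bc'+\frac13cb'-da'$. By Shintani
\cite{Sh} and F.~Sato \cite{Sa} (see \cite[Theorem 4.3]{TT}), $\xi(s,f)$
is meromorphic on $\C$ for every weight $f$, and
\begin{equation}\label{eq:fe}
\xi(1-s,f)=\frac{3^{6s-2}}{2\pi^{4s}}\Gamma(s)^2
\Gamma(s-\tfrac16)\Gamma(s+\tfrac16)
\begin{pmatrix}\sin2\pi s&\sin\pi s\\3\sin\pi s&\sin2\pi s\end{pmatrix}
\xi(s,\FT f).
\end{equation}

Fix distinct $\pi_i=(\alpha_i,\chi_i)\in\BB_S$, $1\le i\le n$. Put
$F_i=\Xi_1(s,\alpha_i,\chi_i)$ and $F=(F_i)$. We consider polynomials $Q$
in variables $X_{ikb}$ whose coefficients are Dirichlet polynomials. We
write $Q\{F\}$ for the result of substituting $F_i^{(k)}(s+b)$ for
$X_{ikb}$. For a prime $p$ put
\[
F^\flat:=[F]_0+(1-p)(F-[F]_0).
\]

\begin{lem}\label{lem:second}
If $Q\{F\}=0$, then $Q\{\widetilde F\}=0$ for almost all $p$, where
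\[
\widetilde F_i:=\bar\chi_i(p)^2p^{4s-3}F_i^\flat+(1-p^{-1})F_i .
\]
\end{lem}

\begin{proof}
Let $f_i=f_{\alpha_i,\chi_i}$, and let $p\notin S$ be odd. Define a weight
$\tilde f_i$ by requiring that $\FT\tilde f_i$ be the restriction of
$\FT f_i$ to the forms whose discriminant is a $p$-adic unit. In
$Q\{F\}=0$ we replace $s$ by $1-s$ and insert \eqref{eq:basic} and
\eqref{eq:fe}. The result is an identity as in Lemma \ref{lem:sep}. Its
$G_\nu$ are monomials in the derivatives and translates of the
$\xi_j(s,\FT f_i)$, the denominators of the discriminants being absorbed
in $e^{\lambda_\nu s}$. So for almost all $p$ it also holds with
$\FT\tilde f_i$ in place of $\FT f_i$. Applying \eqref{eq:fe} again, we
get $Q\{\widetilde F\}=0$, where $\widetilde F_i$ is $\xi_1(s,\tilde f_i)$
divided by the factor in \eqref{eq:basic}.

We compute $\tilde f_i$. The finite Fourier transform needed is also the
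basis of \cite[Theorem 1.7]{TT}. Let $\varphi$ be the indicator of $P=0$
in $V_{\F_p}$. This set is the union of the $p+1$ planes of forms
divisible by the square of a given linear form. Each plane is its own
annihilator, and any two meet only in $0$. So $\varphi+p1_{\{0\}}$ is an
eigenfunction, with eigenvalue $p^{-2}$, of the finite Fourier transform
normalized by the factor $p^{-4}$. The transform of $1-\varphi$ is
therefore $(1-p^{-1})1_{\{0\}}+p^{-3}(1-p\varphi)$. Viewing $\varphi$ as a
function supported on $V_{\Z_p}$, we find that the component of
$\tilde f_i$ at $p$ is
\[
x\longmapsto(1-p^{-1})1_{V_{\Z_p}}(x)+p^{-3}(1_{V_{\Z_p}}-p\varphi)(px).
\]
The other components are those of $f_i$. At $S$ we have
$f_i(px)=\chi_i(p)^2f_i(x)$. Replacing a weight $f(x)$ by $f(px)$
multiplies its zeta function by $p^{4s}$. This gives the formula for
$\widetilde F_i$.
\end{proof}

We shall use the following fact twice. A nonzero exponential polynomial
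$\sum c\,t^ke^{\lambda t}$ has $O(T)$ zeros in $[0,T]$. So it cannot
vanish at $\log p$ for almost all primes $p$ of a Chebotarev class.

\begin{prop}\label{prop:indep}
The functions $F_i^{(k)}(s+b)$ are algebraically independent over $\KK$.
\end{prop}

\begin{proof}
Suppose that $Q\{F\}=0$, with $Q\neq0$ of minimal total degree $d$. Then
$d\ge1$.

We first make $Q$ homogeneous. The group $\R\times U$ acts on polynomials
by $R\mapsto R^{t,c}$, through the substitution
\[
X_{ikb}\longmapsto\bar\chi_i(c)^2e^{bt}\sum_l\binom klt^{k-l}X_{ilb}.
\]
If $R$ is homogeneous of degree $d$, then
$R\{(\bar\chi_i(c)^2e^{ts}G_i)_i\}=e^{dts}R^{t,c}\{G\}$. Let $R$ be any
polynomial of degree $d$ with $R\{F\}=0$, and let $R_d$ be its part of
degree $d$. Multiplying $R\{\widetilde F\}=0$ by $p^{-d(4s-3)}$, we obtain
\begin{equation}\label{eq:cong}
R_d^{\,4\log p,\,p}\{F^\flat\}\equiv0\pmod{p^{-4s}}
\qquad\text{for almost all }p,
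\end{equation}
in the ring of formal Dirichlet series.

Take $R=Q$, and note that $[F^\flat]_0=[F]_0$. For fixed $m$ and $c$, the
coefficient of $m^{-s}$ in $Q_d^{t,c}\{F\}$ is an exponential polynomial
in $t$. By \eqref{eq:cong} it vanishes at $4\log p$ for almost all $p$
congruent to $c$ modulo the conductors of the $\chi_i$. Hence
$Q_d^{t,c}\{F\}=0$ for all $t$ and $c$. We may thus assume $Q=Q_d$.

The $Q^{t,c}$ span a finite dimensional complex vector space of
homogeneous relations. Applying \eqref{eq:cong} to a basis, we see that it
holds on the whole space for all $p$ outside one finite set. The choice
$R=Q^{-4\log p,\,1/p}$ now gives
\[
Q\{F^\flat\}\equiv0\pmod{p^{-4s}}\qquad\text{for almost all }p.
\]

Put $C_{ikb}=(\partial Q/\partial X_{ikb})\{F\}=\sum_mc_{ikb}(m)m^{-s}$.
By the minimality of $d$, these series are not all zero. If $p$ does not
occur in the coefficients of $Q$, Taylor's formula gives
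\[
\bigl[Q\{[F]_0+\lambda(F-[F]_0)\}\bigr]_2=\lambda B_1+\lambda^2B_2,
\qquad
B_1=\sum_{i,k,b}[C_{ikb}]_0\,[F_i^{(k)}(s+b)]_2 ,
\]
with $B_2$ independent of $\lambda\in\C$. The left side vanishes for
$\lambda=1$ and for $\lambda=1-p$. Therefore $B_1=0$ for almost all $p$.

Fix $l\ge1$ and take the coefficient of $(lp^2)^{-s}$ in $B_1$. By
Proposition \ref{prop:frob}, the equation
\[
\sum_{i,k,b}\ \sum_{m\mid l}c_{ikb}(l/m)\,\Psi_{\pi_i,m}(\sigma)\,
(-\log m-2t)^k\,m^{-b}e^{-2bt}=0
\]
holds with $\sigma=\Fr_p$ and $t=\log p$ for almost all $p$. Only finitely
many characters are involved. Restricting $p$ to each Chebotarev class in
turn, we see that the equation holds for all $\sigma$ and $t$.

Choose $(i,k,b)$ with $C_{ikb}\ne0$ and $k$ maximal. Let $\rho$ be the
character attached to $\pi_i$ by Proposition \ref{prop:frob}. We take the
coefficient of $t^ke^{-2bt}$, and then the inner product with $\rho$.
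Since $l$ is arbitrary, the result is the identity of formal Dirichlet
series
\[
C_{ikb}(s)\cdot\sum_m(\Psi_{\pi_i,m},\rho)\,m^{-b-s}=0 .
\]
Neither factor is zero, which is a contradiction.
\end{proof}

Suppose that $F_1',\dots,F_r'$ are $\KK$-linearly independent
$\KK$-linear combinations of the $F_i$. Then the $F_j'^{(k)}(s+b)$ are
independent linear forms in the $F_i^{(k)}(s+b)$, as one sees from the
highest derivatives. So Proposition \ref{prop:indep} holds for the $F'_j$
as well. Because $S$ is arbitrary, we can now verify a Jacobian criterion
of the kind used in \cite{SS}.

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
After enlarging the family and changing notation, we may assume that it
consists of the $G_\nu(as)$ with $1\le\nu\le n'$ and $1\le a\le e$. Here
the $G_\nu$ are distinct members of the family $F_i^{(k)}(s+b)$. Choose
disjoint sets $T_1,\dots,T_e$, each of $n'$ odd primes outside
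$S\cup\{p_1,\dots,p_r\}$, and let $T$ be their union. For $q\in T$, let
$G^{\langle q\rangle}$ be the part of a series $G$ in which $q$ has
exponent $1$ and the other primes of $T$ have exponent $0$.

Up to a factor in $\KK^\times$, the series $F_i^{\langle q\rangle}$ is
$\xi_1(s,f)$, where $f$ is obtained from $f_i$ by imposing these
conditions on $P$. Apply \eqref{eq:expand} for the set $S\cup T$. The
function $Z_f$ is a product of nonzero local integrals. It is supported on
the character $\chi_i$, on the algebra of $\alpha_i$ at $S$, and on
discriminants whose order is odd at $q$ and even at the rest of $T$. These
supports are disjoint for distinct $(i,q)$. By
Proposition \ref{prop:indep} for $S\cup T$, the $F_i^{\langle q\rangle}$
are linearly independent over $\KK$. Hence the
$G_\nu^{\langle q\rangle}$ are algebraically independent. In particular
$J_a(s):=\det(G_\nu^{\langle q\rangle}(s))_{q\in T_a,\,\nu}\ne0$.

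Let $\partial_q$ be the derivation $m^{-s}\mapsto(\ord_qm)m^{-s}$, and let
$J$ be the determinant of the matrix
$(\partial_q(G_\nu(as)))_{q\in T,\,(\nu,a)}$. Each entry is
$aG_\nu^{\langle q\rangle}(as)$ plus terms of total degree greater than
$a$ in the variables $q'^{-s}$, $q'\in T$. By Laplace expansion, the part
of $J$ in which every $q\in T_a$ has exponent $a$ is
$\pm\prod_aa^{n'}J_a(as)$. So $J\neq0$.

Let $\Phi(x,z)$ be a relation, where $x=(p_1^{-s},\dots,p_r^{-s})$.
Applying the $\partial_q$ and using $J\ne0$, we see that each first
partial derivative of $\Phi$ in the variables $z$ is again a relation. By
induction, so are all higher ones. Now set $p^{-s}=0$ for all primes other
than $p_1,\dots,p_r$. The series substituted for $z$ become power series
$z(x)$ without constant term. Every $z$-derivative of $\Phi$ vanishes at
$(x,z(x))$. By Taylor's formula $\Phi(x,z(x)+z)=0$, so $\Phi=0$.
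\end{proof}

\section{The modulus of the reflected zeta functions}\label{sec:level}

The main theorem reduces Theorems \ref{thm:level} and \ref{thm:ten} to
local statements. For a unitary character $\chi$ of $\Q_p^\times$, let
$E_p(\chi)$ be the finite dimensional $\KK$-space of functions
$z\colon\Omega_p\to\KK$ with $z(t\cdot\alpha)=\chi(t)z(\alpha)$. The map
$z\mapsto\widehat z$ is an automorphism of it. Put
$\Lambda=L_1\otimes\Z_p$ and $\Lambda^*=L_1^*\otimes\Z_p$. Let
$W_p(n,\chi)$ and $W_p^*(n,\chi)$ be the subspaces spanned by the local
integrals $Z_f=Z_f(\,\cdot\,,\chi)$, for $f$ on $\Lambda/p^n\Lambda$ and on
$\Lambda^*/p^n\Lambda^*$ respectively. By averaging we may always assume
that $f(gx)=\chi(\det g)f(x)$ for $g\in\gl_2(\Z_p)$. So both spaces vanish
unless the conductor of $\chi$ divides $p^n$.

The right side of \eqref{eq:expand} defines a $\KK$-linear map on
$\bigoplus_{\chi\in\XX_S}\bigotimes_{p\in S}E_p(\chi_p)$. By
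Theorem \ref{thm:main}, even its first component is injective, and it
turns $z\mapsto\widehat z$ into multiplication by $A$. If $S$ contains the
prime factors of $N=\prod p^{n_p}$, it identifies
\begin{equation}\label{eq:tensor}
\ZZ_N=\bigoplus_\chi\bigotimes_{p\in S}W_p(n_p,\chi_p),\qquad
\ZZ_N^*=\bigoplus_\chi\bigotimes_{p\in S}W_p^*(n_p,\chi_p),
\end{equation}
where $\chi$ runs through the even characters modulo $N$.

We now fix $p$ and a local character $\chi$, and drop them from the
notation. We write $Z_Y$ for $Z_{1_Y}$.

\begin{prop}\label{prop:level}
Let $\chi$ have conductor $p^\kappa$, where $0\le\kappa\le n$. Then
$W(n)\ne0$, and the following hold.
\begin{enumerate}
\item If $\kappa=0$ and $p^n\le4$, then $\widehat W(n)=W^*(n)$.
\item If $\kappa=n\ge1$, then $\widehat W(n)\not\subset W^*(n)$.
\item In all cases $\widehat W(n)\subset W^*(n+1)$.
\end{enumerate}
\end{prop}

The map $g\mapsto gy$ has Jacobian $\pm P(y)$ at $g=1$. So if
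$y\in\Lambda$ has unit discriminant and $n\ge1$, every element of
$y+p^n\Lambda$ is $gy$ with $g\equiv1\pmod{p^n}$. Consequently, for
$n\geq1$, the space $W(n)$ contains every element of $E(\chi)$ supported
on the unramified algebras. The stabilizer of a form defining the
unramified cubic field has determinant $1$, so there is a nonzero
$z_0\in W(n)$ supported on this field. For $n=0$ we have $Z_\Lambda\ne0$.
Thus $W(n)\ne0$.

\begin{lem}\label{lem:Y}
Let $p=2$ or $3$, and let $Y$ be the set of $(a,3b,3c,d)\in\Lambda^*$ with
$\ord a=0$, $p\mid b$, $p\mid c$ and $\ord d=1$.
\begin{enumerate}
\item The forms in $Y$ define exactly the fields
$\Q_p(\sqrt[3]\varpi)$ with $\ord\varpi=1$, and $|P|_p$ is constant on
$Y$. For $y\in Y$, the set $\{g\mid gy\in Y\}$ is a fixed Iwahori subgroup
$I$. An element $g\in I$ multiplies $ad/p$ by $\det g$ modulo $p$.
\item If $\chi=1$, the indicator of these fields lies in $W^*(1)$.
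\end{enumerate}
\end{lem}

\begin{proof}
The forms in $Y$ are Eisenstein, so they define the maximal orders of
totally ramified fields. They satisfy $P/27\equiv-a^2d^2\pmod{p^3}$. For
$p=2$ there is only one such field. For $p=3$ the congruence shows that
the field is pure cubic of discriminant $3^5\Z_3$, so its radicand cannot
be a unit. Every $u^3+\varpi v^3$ lies in $Y$.

If $y,gy\in Y$, then $g\in\gl_2(\Z_p)$ because the maximal order is
unique. Also $g$ fixes the triple root modulo $p$, so it is a substitution
$(u,v)\mapsto(g_1u+pg_2v,\,g_3u+g_4v)$. Conversely, such a substitution
keeps $b$ and $c$ divisible by $p$. Modulo $p$, it multiplies $a$ by
$g_1^3/\det g$ and $d/p$ by $g_4^3/\det g$. This proves (1).

By (1), $Z_Y$ is a nonzero multiple of the indicator in (2). Let
$[n_1n_2n_3n_4]$ be the indicator of the sublattice of $\Lambda^*$ on
which $a,b,c,d$ have orders at least $n_1,\dots,n_4$. Then
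\[
1_Y=[0111]-[1111]-[0112]+[1112].
\]
The last two terms are the translates of $[1100]$ and $[0001]$ by
$\diag(1,p)$ and $\diag(p,p)$. Translation multiplies $Z_f$ by a power of
$p^s$. So $Z_Y\in W^*(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level} (1)]
Twisting $\chi$ by $|\cdot|_p^{2\tau}$, $\tau\in i\R$, replaces
$Z_f(\alpha)(s)$ by $|P(\alpha)|_p^\tau Z_f(\alpha)(s-\tau)$. So we may
assume $\chi=1$, and then the elements of $E(\chi)$ are functions of the
cubic algebra. For $p\ne3$, Lemma \ref{lem:w} gives
$\widehat Z_\Lambda=Z_\Lambda$. For $p=3$ we use Nakagawa's identity
$A\xi_1=\xi_1^*$, the equation $A^2=3$, and the injectivity above for
$S=\{3\}$. They give
\begin{equation}\label{eq:three}
\widehat Z_\Lambda=27^sZ_{\Lambda^*},\qquad
27^s\widehat Z_{\Lambda^*}=3Z_\Lambda .
\end{equation}
This settles $n=0$.

The group $\gl_2(\F_p)$ has six orbits on $\Lambda/p\Lambda$, and hence on
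the dual space $\Lambda^*/p\Lambda^*$. Since
$Z_{p\Lambda}=p^{-4s}Z_\Lambda$, and similarly for $\Lambda^*$, both
$W(1)$ and $W^*(1)$ have dimension at most $5$. The three nonsingular
orbits in $\Lambda/p\Lambda$ give the indicators $z_1,z_2,z_3$ of the
unramified algebras with $3,2,1$ factors. The orbit with a double root
gives a function that vanishes on fields, but not on $\Q_p$ times a
ramified quadratic field. The orbit with a triple root gives one that is
nonzero on totally ramified fields. Hence $\dim W(1)=5$.

Let $p^n=3$. Then $\Lambda^*$ consists of the forms that have a triple
root or vanish modulo $3$. So $z_1,z_2,z_3,Z_\Lambda,Z_{\Lambda^*}$ is a
basis of $W(1)$. In the first identity of \eqref{eq:three}, take the
constant term in $3^{-s}$ and separate the square classes of $P$. This
shows that $\widehat z_2$ and $\widehat z_1+\widehat z_3$ lie in $W^*(1)$:
they come from the subsets of $\Lambda^*$ where
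$P/27\equiv\pm1\pmod3$.

The functions $\widehat z_1$ and $\widehat z_3$ are supported on the
square class of $-3$, where $H_D=\Q_3^\times/\Q_3^{\times3}$. There
$3\widehat z_1=1$, while $\widehat z_1+\widehat z_3$ is the indicator of
the units by local class field theory. The difference of these two
functions lies in $W^*(1)$ by Lemma \ref{lem:Y}. So
$\widehat W(1)\subset W^*(1)$, and equality follows from the dimensions.

Let $p=2$, so that $\Lambda^*=\Lambda$. Let $E'$ be the space of functions
supported on the square classes $1$ and $-3$, that is, on the unramified
algebras and $\Q_2(\sqrt[3]2)$. Clearly $\widehat{E'}=E'$. By
Lemma \ref{lem:Y} we have $W(1)=E'\oplus\KK Z_\Lambda$, which settles
$n=1$.

For $n=2$ it suffices to show that $\widehat Z_f-Z_f\in E'$ for invariant
$f$ of period $4$. If $\Q_2(\sqrt D)$ is ramified, then $H_D=0$. So we
must show that $Z_f$ has the same value at $\Q_2\times\Q_2(\sqrt D)$ and
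at $\Q_2\times\Q_2(\sqrt{-3D})$. Moving the unique rational root to $v=0$,
we find that the first value is a constant independent of $D$ times
\[
\int_{\Delta\in D\Q_2^{\times2}}f(0,b,c,d)\,|b|_2^{2s-1}|\Delta|_2^{s-1}
\,db\,dc\,dd,\qquad\Delta=c^2-4bd .
\]
Where $4b\mid\Delta$, substitute $d\mapsto d+\Delta/b$, which sends
$\Delta$ to $-3\Delta$. Elsewhere $\ord\Delta=\ord c^2$, and ramification
forces $\ord(4bd)=\ord\Delta+1\ge3$. In particular $b$ is even there,
since $\ord(4b)>\ord\Delta\ge2$. On this part substitute $b\mapsto-b$,
which multiplies $\Delta$ by a unit congruent to $5$ modulo $8$. Both
substitutions preserve the measure, $|b|_2$, $|\Delta|_2$ and the class of
the form modulo $4$. So they carry the integral for $D$ to the one for
$-3D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level} (2)]
Define a linear form on $E(\chi)$ by
\[
\Theta(z)=\int_{\Z_p^\times}\int_{\Z_p^\times}
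\bar\chi(t_1t_2)\,z(t_1u^3+t_2pv^3)\,d^\times t_1\,d^\times t_2 .
\]
Let $f$ be a function on $\Lambda^*/p^n\Lambda^*$ and $g\in\gl_2(\Q_p)$.
The cube of a primitive linear form is primitive in $\Lambda^*$. So
$y_1=g(u^3)$ and $y_2=g(pv^3)$ have orders with respect to $\Lambda^*$
that are different modulo $3$. If $t_1y_1+t_2y_2\in\Lambda^*$, it follows
that some $y_i$ lies in $p\Lambda^*$. Then $f(t_1y_1+t_2y_2)$ depends on
$t_i$ only modulo $p^{n-1}$, and its integral against $\bar\chi(t_i)$
vanishes. Hence $\Theta$ is zero on $W^*(n)$.

For $t\in\Q_p^\times$, let $\beta_t$ be the orbit of $tu^3+t^{-1}pv^3$.
This form is obtained from the reducible one with $t=p^2$ by
$\diag(\lambda,\lambda^{-1})$, where $\lambda^3=t/p^2$. So $\beta_t$ is
the class of $t/p^2$ in $H_{-27p^2}\cong\Q_p^\times/\Q_p^{\times3}$. The
dual group $H_{9p^2}$ consists of the cubic characters, and there $z_0$ is
supported on the two nontrivial unramified ones $\pm\alpha_0$. By local
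class field theory,
\begin{equation}\label{eq:z0}
\widehat z_0(\beta_t)=\tfrac13z_0(\alpha_0)
\bigl(\omega^{1+\ord t}+\chi(-1)\bar\omega^{1+\ord t}\bigr)
\end{equation}
for a primitive cube root of unity $\omega$. For units $t$ this is a
nonzero constant. The orbit of $t_1u^3+t_2pv^3$ is
$t_1t_2\cdot\beta_{t_1^2t_2}$. Therefore $\Theta(\widehat z_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level} (3)]
By (1) we may assume $n\ge1$. Call a nondegenerate $y\in\Lambda^*$
\emph{rigid} if every $y'\in y+p^{n+1}\Lambda^*$ equals $gy$ for some $g$
with $\det g\in\Z_p^\times\cap\ker\chi$. Taking for $f$ the indicator of
this coset, we see that $W^*(n+1)$ then contains all elements of $E(\chi)$
supported on the algebra of $y$.

The Hessian of $(a,3b,3c,d)$ is
$(b^2-ac)u^2+(bc-ad)uv+(c^2-bd)v^2$. A nondegenerate cubic form is a
linear combination of the cubes of the two factors of its Hessian. Note
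also that $y((u,v)k)=gy$, where $g=(\det k)k$ has determinant
$(\det k)^3$.

\smallskip
(a) \emph{If $p^n\ne3$ and $\ord\varpi=1$, then $u^3+\varpi v^3$ is
rigid.} The Hessian of $y'$, divided by $-\varpi$, is congruent to $uv$
modulo $p^n$. By Hensel's lemma, $y'=a(u+e_1v)^3+d(v+e_2u)^3$ with
$e_1,e_2\in p^n\Z_p$. Comparing the coefficients of $u^3$ and $v^3$ gives
$a,d/\varpi\in1+p^n\Z_p$. Both are cubes, so $y'=gy$ with
$\det g=a(d/\varpi)(1-e_1e_2)^3\equiv1\pmod{p^n}$.

\smallskip
(b) \emph{If $p$ is odd and $p^n\ne3$, every algebra has a rigid form.}
We can make the Hessian a multiple of $u^2-ev^2$ with $\ord e\in\{0,1\}$.
Put $R=\Z_p[T]/(T^2-e)$. The form is then
\[
y_\delta=(\delta_1,3\delta_0,3e\delta_1,e\delta_0),\qquad
\delta=\delta_0+\delta_1T\in(R\otimes\Q_p)^\times,
\]
which is the coefficient of $T$ in $\delta(u+Tv)^3$. Its Hessian is
$\mathrm N(\delta)(u^2-ev^2)$. Multiplying $\delta$ by a cube or by an
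element of $\Q_p^\times$ does not change the algebra. So we can take
$\delta\in R^\times$, unless $R=\Z_p^2$ and the algebra is one of those in
(a).

Let $\delta\in R^\times$ and $y'\in y_\delta+p^{n+1}\Lambda^*$. Completing
the square in the Hessian of $y'$ and rescaling $v$, we find
$g\equiv1\pmod{p^n}$ with $gy'=y_{\delta'}$. Then
$\delta'/\delta\in1+p^nR$, so it is a cube in $R$. Multiplication by its
cube root is a linear substitution of $u+Tv$. Hence
$y_{\delta'}=g'y_\delta$ with
$\det g'=\mathrm N(\delta'/\delta)\equiv1\pmod{p^n}$. Thus
$W^*(n+1)=E(\chi)$ in this case.

\smallskip
(c) \emph{If $\kappa=n$, and $p=2$ or $p^n=3$, then $W(n)$ is supported on
the unramified algebras.} Choose a unit $t\equiv1\pmod{p^{n-1}}$ with
$\chi(t)=-1$. A form with $p\mid P$ is $\gl_2(\Z_p)$-equivalent to one
congruent to $au^3$ or $bu^2v$ modulo $p$. The latter is fixed modulo
$p^n$ by $\diag(t,t^2)$ or $\diag(1,t)$, respectively. So an equivariant
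$f$ vanishes on it.

\smallskip
(d) \emph{The case $p^n=3$.} By (1) we may assume $\kappa=1$. Then
$\chi(-1)=-1$, so $E(\chi)$ is supported on fields, and $W(1)=\KK z_0$ by
(c). By \eqref{eq:z0}, $\widehat z_0$ is supported on the fields
$\Q_3(\sqrt[3]\varpi)$, and is constant on the $\beta_t$ with
$t\in\Z_3^\times$. By Lemma \ref{lem:Y} (1), the same is true of $Z_f$ for
$f=\chi(ad/3)1_Y$, and $Z_f\neq0$. This $f$ has period $9$, so
$\widehat z_0\in W^*(2)$.

\smallskip
(e) \emph{The case $p=2$.} Define $E'\subset E(\chi)$ as before. Then
$\widehat{E'}=E'\subset W^*(n+1)$ by (a). So the case $\kappa=n$ follows
from (c). If $\kappa<n\le2$, then $\kappa=0$ and (1) applies.

Let $\kappa<n$ and $n\ge3$. The algebras not covered by $E'$ are defined
by forms $y=v(u^2-ev^2)$ with $\ord e\in\{0,1\}$ and $H_{P(y)}=0$. The
gradient of $P$ at $y$ is $(0,12e,0,-4)$. So $y'\equiv y\pmod{2^{n+1}}$
implies $P(y')\equiv4e\pmod{2^{n+3}}$. Thus $P(y')=t^2P(y)$ with
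$t\equiv1\pmod{2^{n-1}}$. Since $H_{P(y)}=0$, we have $y'=gy$ with
$\det g=t$. Hence $y$ is rigid and $W^*(n+1)=E(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:level} and \ref{thm:ten}]
Let $S$ consist of the primes dividing $3N'$, and use \eqref{eq:tensor}.
Let $p\mid N$ and $n=n_p$. If $p^n>4$, there is an even character of
conductor $p^n$. If $p^n=3$ or $4$, the character of conductor $p^n$ is
odd. It is then a factor of an even character modulo $N$ exactly when
$N/p^n\ge3$. No character has conductor $2$. So $p$ divides $N^\sharp/N$
if and only if some even $\chi$ modulo $N$ has $\chi_p$ of conductor
$p^n$. For the other $p\in S$ we have $p^{n_p}\le4$, and $\chi_p$ is
unramified for every even $\chi$ modulo $N$.

If $N^\sharp\mid N'$, Proposition \ref{prop:level} (1) and (3) therefore
give $A\ZZ_N\subset\ZZ^*_{N'}$. If $N^\sharp=N$, part (1) gives
$A\ZZ_N=\ZZ_N^*$. If $N^\sharp\nmid N'$, some prime $p\mid N^\sharp/N$ has
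the same exponent in $N$ and $N'$. For a suitable $\chi$ the local
inclusion at $p$ then fails by part (2). The other local factors of
$A\ZZ_N$ are nonzero, so $A\ZZ_N\not\subset\ZZ_{N'}^*$. This proves
Theorem \ref{thm:level}.

For $N=2$, the spaces $\ZZ_2$ and $A\ZZ_2=\ZZ_2^*$ are the tensor products
of the five dimensional space $W_2(1,1)$ with the $3$-adic functions
$Z_\Lambda$ and $Z_{\Lambda^*}$. We saw that these two functions belong to
a basis of $W_3(1,1)$. So $\ZZ_2+A\ZZ_2$ has dimension $10$. It is spanned
by the $\xi_i$ and $A\xi_i$, whose first components are the $\xi_{i,1}$
and $\xi_{i,2}$. These ten series are therefore linearly independent over
$\KK$. The remark after Proposition \ref{prop:indep} gives the first
assertion of Theorem \ref{thm:ten}. The identities of
Theorem \ref{thm:known} can be solved over $\KK$ for the ten
$\xi^*_{i,j}$, and the second assertion follows.
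\end{proof}

\end{document}
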